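\documentclass[11pt]{iopart}
\usepackage{iopams}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\rm e}}

\begin{document}
\title{Sharp finite-time bounds for stochastic resetting with a refractory period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A process that is reset at rate $r$, and then rests for a random refractory period $\tau$,
develops a delta peak at the resetting position. The weight $B(t)$ of this peak is known to tend
to $r\langle\tau\rangle/(1+r\langle\tau\rangle)$, but at finite times it depends on the whole
distribution of $\tau$ and may oscillate. We determine its exact range. With
$a=r\langle\min(\tau,t)\rangle$, we prove that $B(t)\ge 1-\exp(\E^{-a}-1)$ for every refractory
period distribution and every time. Together with Bloomfield's bound $B(t)\le 1-\E^{-a}$ this
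defines an interval, every point of which is attained. Equality in the new bound requires a
deterministic refractory period. The bound extends to all standard $p$-functions, and it
strengthens the oscillation inequality conjectured by Davidson and proved by Dai. Correlations
between the resetting and refractory periods, which leave the stationary weight unchanged, can
violate both bounds.
\end{abstract}

\pacs{05.40.-a, 02.50.-r}

\vspace{2pc}
\noindent{\bf Keywords}: stochastic resetting, refractory period, renewal equation, regenerative phenomena

\section{Introduction}
Returning a stochastic process to its starting point at random times produces a nonequilibrium
stationary state and can speed up a search \cite{EM11,EMS20}. In practice a reset is usually
followed by a pause. A neuron must recover after firing, and an enzyme that has released its
substrate must wait to bind another \cite{RUK14,R16}.

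Evans and Majumdar \cite{EM19} studied the position distribution in the presence of such a
refractory period. In their basic model the process starts at the origin in the active state and
is reset there at rate $r$. After each reset it rests for an independent time $\tau$ with
distribution $W$. The position distribution then contains a term $B(t)\delta(x)$, where $B(t)$ is
the probability of being at rest. They found the stationary weight
\begin{equation}
B(\infty)=\frac{r\langle\tau\rangle}{1+r\langle\tau\rangle}\;,
\label{Bst}
\end{equation}
the full relaxation when $W$ is exponential, and the late-time relaxation when $W$ has a
power-law tail. They also showed that (\ref{Bst}) survives correlations between a refractory
period and the preceding active period. Later work has treated general resetting and residence
times \cite{MCM19} and partial resets \cite{OL24}. A series solution in the time domain was given
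in \cite{GGPP24} and summed there for exponential $W$.

Equation (\ref{Bst}) involves only one number characterising $W$. No such formula can hold at
finite times, when $B(t)$ may overshoot its limit and then fall well below it. It is therefore
natural to ask how much one number can say about $B(t)$. Refractory periods longer than $t$
cannot be told apart at time $t$, so the appropriate replacement for $r\langle\tau\rangle$ is
\begin{equation}
a(t)=r\,\langle\min(\tau,t)\rangle\;.
\label{adef}
\end{equation}
Here we answer the question completely. For every $r$, $W$ and $t$,
\begin{equation}
1-\exp\left(\E^{-a(t)}-1\right)\;\le\;B(t)\;\le\;1-\E^{-a(t)}\;,
\label{main}
\end{equation}
and for each value of $a(t)$ every point of this interval is attained. We do not assume that $W$
has a density, a finite mean or a regular tail.

The closest earlier results belong to probability theory, where $p(t)=1-B(t)$ is a $p$-function
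in the sense of Kingman \cite{K64,K06}. The upper bound in (\ref{main}) is due to Bloomfield
\cite{B71}. Bounds in the other direction have been pursued as the Markov oscillation problem,
which asks how far $p$ can recover once it has fallen \cite{D68,BF68,G73,J75,Dai87}. In our
notation the sharp answer is
\begin{equation}
B(t)\ge 1-\E^{-B(t')}\qquad\mbox{for all }t'\le t\;.
\label{DD}
\end{equation}
This inequality was conjectured by Davidson, and Kingman \cite{K04} credits its proof to Dai. The
lower bound in (\ref{main}) is stronger, because it replaces $B(t')$ by the upper bound
$1-\E^{-a(t)}$, which the process need never come close to. To our knowledge it is new. We do not
use (\ref{DD}), and we have not been able to compare our method with Dai's proof. The idea of
treating such inequalities by a variational argument on a compact family of $p$-functions is
Kingman's \cite{K04}.

We proceed in three steps. (i) In section 2 we derive a renewal equation with a positive kernel,
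and use it to obtain a logarithmic inequality for the active time. (ii) In section 3 we prove the
lower bound in (\ref{main}) by studying the distribution that would violate it most, and we find
the cases of equality. (iii) In section 4 we deduce (\ref{DD}), bound other observables and
examine the effect of correlations.

\section{Renewal equations for the weight of the delta peak}
We allow $W$ to be any probability measure on $[0,\infty]$ and write $\mu=rW$. Thus
$a'(v)=\mu((v,\infty])$ for almost every $v$. We work with the probability $p(t)=1-B(t)$ of being
active. All functions of time are taken to vanish at negative arguments. A tilde denotes the
Laplace transform, $*$ denotes convolution and $(v)_+=\max(v,0)$.

Suppose the process is active at time $t$ after $n$ resets with refractory periods
$\tau_1,\ldots,\tau_n$. Its active time is then $L=(t-\tau_1-\cdots-\tau_n)_+$, during which the
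Poisson clock has rung exactly $n$ times. Hence
\begin{equation}
p(t)=\E^{-rt}+\sum_{n\ge1}\frac{1}{n!}\int\mu(\D\tau_1)\cdots\mu(\D\tau_n)\,L^n\E^{-rL}\;.
\label{series}
\end{equation}
The Laplace transform is a geometric series, with sum
\begin{equation}
\tilde p(s)=\frac{1}{\Phi(s)}\;,\qquad \Phi(s)=s+\int\mu(\D\tau)\left(1-\E^{-s\tau}\right)\;,
\label{plt}
\end{equation}
in agreement with \cite{EM19}. In particular $p'=-rp+\mu*p$ almost everywhere, so $p$ is Lipschitz
continuous on $[0,\infty)$.

We need two standard properties \cite{K64}:
\begin{eqnarray}
1-p(u)&=&\int_0^u\D v\,a'(v)\,p(u-v)\;,\label{last}\\
p(u)&\ge&p(v)\,p(u-v)\qquad(0\le v\le u)\;.\label{super}
\end{eqnarray}
The first says that a process at rest at time $u$ was last reset at some time $u-v$, with
$\tau>v$. The second holds because the pattern of activity starts afresh whenever the process is
found to be active.

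\subsection{Active time}
Our main tool is the function $K=p*p$. Since $K'=p+p*p'$, it is continuously differentiable on
$[0,\infty)$, with $K(0)=0$ and $K'(0)=1$. Expanding $\tilde K=1/\Phi^2$ gives
\begin{equation}
K(t)=t\E^{-rt}+\sum_{n\ge1}\frac{1}{n!}\int\mu(\D\tau_1)\cdots\mu(\D\tau_n)\,L^{n+1}\E^{-rL}\;.
\label{Kseries}
\end{equation}
Thus $K(t)/p(t)$ is the mean active time, given that the process is active at $t$. Inverting
$\tilde p=\Phi\tilde K$ and $-\partial_s\tilde p=\Phi'\tilde K$, we obtain for all $v\ge0$
\begin{eqnarray}
p(v)&=&K'(v)+\int\mu(\D\tau)\,[K(v)-K(v-\tau)]\;,\label{K1}\\
v\,p(v)&=&K(v)+\int_{[0,v]}\mu(\D\tau)\,\tau\,K(v-\tau)\;.\label{K2}
\end{eqnarray}

The function $K$ also controls how $p$ responds to changes in $W$. First, replace $W$ by
$(1-\eta)W+\eta W_1$ at fixed $r$. Differentiating (\ref{series}) term by term and comparing with
(\ref{Kseries}) yields
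\begin{equation}
\left.\frac{\partial p(t)}{\partial\eta}\right|_{\eta=0}=r\int(W_1-W)(\D\tau)\,K(t-\tau)\;.
\label{var}
\end{equation}

Second, fix $u>0$ and let $\sigma=\mu((u,\infty])$. Let $W_0$ be obtained from $W$ by setting all
refractory periods longer than $u$ to zero, and let $p_0$ be the corresponding probability of
being active. Periods of zero length do not interrupt activity. Hence $p_0(u)$ is given by the
same series as $p(u)$, with $\E^{-rL}$ replaced by $\E^{-(r-\sigma)L}$ in every term, including
the first, for which $L=u$. The ratio $p_0(u)/p(u)$ is therefore the conditional mean of
$\E^{\sigma L}$, and Jensen's inequality gives
\begin{equation}
\ln p_0(u)\ge\ln p(u)+\sigma\,\frac{K(u)}{p(u)}\;.
\label{jensen}
\end{equation}

\subsection{A renewal equation with a positive kernel}
Iterating (\ref{last}) produces an alternating series \cite{DS11}, which is hard to bound when $a$
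is large. To avoid the cancellations we define, for $v\ge0$,
\begin{equation}
E(v)=\E^{-a(v)}\;,\qquad f(v)=\int_{[0,v]}\mu(\D\tau)\,[E(v-\tau)-E(v)]\;.
\label{fdef}
\end{equation}
Since $E$ is nonincreasing, $0\le f\le r$. For almost every $v>0$,
\begin{equation}
E'(v)+\int\mu(\D\tau)\,[E(v)-E(v-\tau)]=-f(v)\;,
\end{equation}
because the contribution from $\tau>v$ cancels $E'=-a'E$. The Laplace transform of this relation
is $\Phi\tilde E=1-\tilde f$. Dividing by $\Phi$ and inverting, we find
\begin{equation}
p=E+f*p\;.
\label{renew}
\end{equation}
As $f\ge0$, we recover Bloomfield's inequality
\begin{equation}
p(v)\ge\E^{-a(v)}\;,
\label{bloom}
\end{equation}
which is the upper bound in (\ref{main}).

Equation (\ref{renew}) also reproduces the stationary weight. If $a(\infty)=r\langle\tau\rangle$
is finite, the total mass of $f$ is $\tilde f(0)=1-[1+a(\infty)]E(\infty)<1$. Iteration then gives
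$p(\infty)=E(\infty)/[1-\tilde f(0)]=1/(1+r\langle\tau\rangle)$, which is (\ref{Bst}).

\subsection{A logarithmic inequality}
Convolving (\ref{renew}) with $p$ and differentiating, we obtain
\begin{equation}
K'=\rho+f*K'\;,\qquad \rho=p-(a'E)*p\;.
\label{Krenew}
\end{equation}
To bound the source term $\rho$, fix $u$ and write $U=p(u)$. Equations (\ref{super}) and
(\ref{bloom}) imply $p(u-v)\le U/E(v)$. Using first (\ref{last}) and then this bound,
\begin{eqnarray}
\fl \int_0^u\D v\,a'(v)E(v)\,p(u-v)&=&U(1-U)+\int_0^u\D v\,a'(v)\,[E(v)-U]\,p(u-v)\nonumber\\
&\le&U(1-U)+U\int_0^u\D v\,a'(v)\left(1-U\E^{a(v)}\right)_+\nonumber\\
&\le&U(1-U)+U\int_0^{-\ln U}\D b\,\left(1-U\E^{b}\right)=-U\ln U\;.
\end{eqnarray}
Hence $\rho\ge p\,(1+\ln p)$ at all times.

Now suppose $a(u)\le1$. By (\ref{bloom}) we have $p\ge1/\E$, and so $\rho\ge0$, on $[0,u]$. The
iteration of (\ref{Krenew}) converges because $f$ is bounded, and all its terms are nonnegative on
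$[0,u]$. Thus $K'\ge\rho\ge0$ on this interval, and
\begin{equation}
\fl K'(u)\;\ge\;U(1+\ln U)+(f*K')(u)\;\ge\;U(1+\ln U)\qquad\mbox{if }a(u)\le1\;.
\label{log}
\end{equation}

\section{Range of the weight at finite time}

\subsection{Example of a deterministic refractory period}
\label{sec:ex}
Let every refractory period equal $\tau_0$, and put $A=r\tau_0$. Consider the times
$t=\tau_0+\xi/r$ with $0\le\xi\le A$. Then $a(t)=A$ and only the terms with at most one reset
survive in (\ref{series}), so
\begin{equation}
p(t)=\left(\E^{-A}+\xi\right)\E^{-\xi}\;.
\end{equation}
This increases continuously from $\E^{-A}$ at $\xi=0$ to $\exp(\E^{-A}-1)$ at
$\xi=1-\E^{-A}\le A$, that is, at the time
\begin{equation}
t^*=\tau_0+\frac{1-\E^{-r\tau_0}}{r}\;.
\label{tstar}
\end{equation}
Between $\tau_0$ and $t^*$ the weight $B(t)$ therefore sweeps out the whole interval
(\ref{main}). It remains to show that no distribution gives a smaller weight.

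\subsection{Extremal refractory period distribution}
\label{sec:ext}
The lower bound in (\ref{main}) states that
\begin{equation}
J(W,t)=\ln p(t)+1-\E^{-a(t)}
\end{equation}
is never positive. Suppose instead that $J>0$ for some distribution, some rate $r$ and some time
$T$. We keep $r$ and $T$ fixed and derive a contradiction.

By (\ref{adef}) and (\ref{series}), $J(W,t)$ depends on $W$ only through the distribution of
$\min(\tau,t)$. We may thus restrict attention to pairs $(W,t)$ with $W$ supported in $[0,T]$ and
$0\le t\le T$. These form a compact set when the measures carry the weak topology. The $n$th term
of (\ref{series}) is continuous on this set and is at most $(rT)^n/n!$. Since also
$p\ge\E^{-rT}$, the function $J$ is continuous and attains a maximum $\epsilon>0$.

Among the maximisers we choose one with the smallest $t$, and we take $W$ to be supported in
$[0,t]$. Then
\begin{equation}
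J(W',v)<\epsilon\qquad\mbox{for every }W'\mbox{ and every }v<t\;.
\label{minimal}
\end{equation}
For this maximiser we write
\begin{equation}
\fl V=p(t)\;,\qquad A=a(t)=r\langle\tau\rangle\;,\qquad m=\E^{-A}\;,\qquad
\lambda=mV\;,\qquad\Lambda=(1+A)\lambda\;,
\end{equation}
so that $1+\ln V=m+\epsilon$. We have $A>0$, since $A=0$ gives $J=0$. Consequently $\lambda<1$ and
$\Lambda<V$.

By (\ref{var}), the derivative of $J$ in the direction $W_1-W$ is
\begin{equation}
\frac rV\int(W_1-W)(\D\tau)\,\psi(\tau)\;,\qquad\psi(\tau)=K(t-\tau)+\lambda\tau\;,
\end{equation}
for any $W_1$ on $[0,t]$. This cannot be positive. Taking point masses for $W_1$, we see that the
continuous function $\psi$ attains its maximum over $[0,t]$ at every point of the support of $W$.

Let $\tau_{\max}>0$ be the largest point of the support, and set
\begin{equation}
u=t-\tau_{\max}\;,\qquad U=p(u)\;.
\end{equation}
The left derivative of $\psi$ at $t$ is $\lambda-1<0$, so $t$ is not a maximum point of $\psi$.
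Hence $0<u<t$, and the maximum at $\tau_{\max}$ is interior. It follows that
\begin{equation}
K'(u)=\lambda\;,\qquad K(v)\le K(u)+\lambda(v-u)\quad\mbox{for }0\le v\le t\;.
\label{tangent}
\end{equation}
In words, the graph of $K$ on $[0,t]$ lies below its tangent at $u$.

\subsection{Comparison with the earlier time}
We next show that $U\ge V$. Define
\begin{equation}
w(\tau)=K(u)-K(u-\tau)-\lambda\tau\;.
\end{equation}
We call a refractory period short if $\tau\le u$ and long otherwise. For short periods $w\ge0$ by
(\ref{tangent}), while for long periods $w(\tau)=K(u)-\lambda\tau$.

Equation (\ref{K1}) at $v=u$ reads
\begin{equation}
\int\mu(\D\tau)\,w(\tau)=U-\Lambda\;.
\label{w0}
\end{equation}
Subtracting (\ref{K2}) at $v=u$ from (\ref{K2}) at $v=t$, and bounding $K(t)$ and $K(t-\tau)$ by
(\ref{tangent}), gives
\begin{eqnarray}
tV-uU&=&K(t)-K(u)+\int\mu(\D\tau)\,\tau\,[K(t-\tau)-K(u-\tau)]\nonumber\\
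&\le&\Lambda\tau_{\max}+\int\mu(\D\tau)\,\tau\,w(\tau)\;.
\end{eqnarray}
Since $t=u+\tau_{\max}$ and $V>\Lambda$, we deduce that for any $y\le\tau_{\max}$
\begin{equation}
\int\mu(\D\tau)\,\tau\,w(\tau)\ge y\,(V-\Lambda)-u\,(U-V)\;.
\end{equation}
Subtracting this from $y$ times (\ref{w0}) leaves
\begin{equation}
\int\mu(\D\tau)\,(y-\tau)\,w(\tau)\le(u+y)(U-V)\;.
\label{wy}
\end{equation}

As before, let $\sigma=\mu((u,\infty])$ be the rate of long periods. If $\sigma>0$ we take $y$ to
be their mean length, so that $u<y\le\tau_{\max}$. If $\sigma=0$ we take $y=\tau_{\max}$. Because
$w$ is affine on the long periods, (\ref{wy}) becomes
\begin{equation}
\fl \int_{[0,u]}\mu(\D\tau)\,(y-\tau)\,w(\tau)+\lambda\int_{(u,t]}\mu(\D\tau)\,(\tau-y)^2
\;\le\;(u+y)(U-V)\;.
\label{compare}
\end{equation}
Both integrands are nonnegative on the support of $W$, so indeed $U\ge V$. Combining this with
(\ref{minimal}) for the pair $(W,u)$, we find that $z=\ln(U/V)$ satisfies
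\begin{equation}
0\le z<\E^{-a(u)}-m\;.
\label{z}
\end{equation}
In particular $a(u)<A$, which means that $\sigma>0$ and $y>u$. We now exclude in turn the
possibilities $a(u)\le1$ and $a(u)>1$.

\subsection{The case $a(u)\le1$}
Here (\ref{log}) applies. Since $U\ge V>1/\E$, we obtain
\begin{equation}
\lambda=K'(u)\ge U(1+\ln U)\ge V(1+\ln V)=\lambda+\epsilon V\;,
\label{case1}
\end{equation}
which contradicts $\epsilon>0$.

\subsection{The case $a(u)>1$}
\label{sec:large}
We choose the unit of time so that $u=1$, and define
\begin{equation}
\fl \beta=\int_{[0,1]}\mu(\D\tau)\,\tau\;,\qquad h=\sigma y\;,\qquad\ell=\frac{K(1)}{U}\;,\qquad
\Omega_j=\frac1U\int_{[0,1]}\mu(\D\tau)\,\tau^jw(\tau)\;.
\end{equation}
Then $a(u)=\beta+\sigma>1$, $A=\beta+h$, $y>1$ and $0\le\Omega_1\le\Omega_0$. We also put
\begin{equation}
c=1-\E^{-\beta}-m\beta\;.
\end{equation}
These quantities obey four inequalities:
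\begin{eqnarray}
z+\sigma\ell&<&\E^{-\beta}-m\;,\label{i1}\\
c+z&<&\Omega_0\;,\label{i2}\\
1+\Omega_1&\le&(1+\beta)\,\ell\;,\label{i3}\\
y\,\Omega_0-\Omega_1&\le&(1+y)\,z\;.\label{i4}
\end{eqnarray}
To obtain (\ref{i1}), note that the distribution $W_0$ of section 2.1 has $a(1)=\beta$. Thus
(\ref{minimal}) gives $\ln p_0(1)<\ln V+\E^{-\beta}-m$, and we combine this with (\ref{jensen}).
For (\ref{i2}), write (\ref{K1}) at $v=1$ as $\Omega_0=1-(1+\beta)\lambda/U-\sigma\ell$, then use
$\lambda/U\le m$ and (\ref{i1}). Inequality (\ref{i3}) follows from (\ref{K2}) at $v=1$ and
$K(1-\tau)\le K(1)-w(\tau)$. Finally, (\ref{i4}) follows from (\ref{compare}) and
$1-V/U=1-\E^{-z}\le z$.

We first show that $\beta$ is small. From (\ref{i2}), (\ref{i4}) and $\Omega_1\le\Omega_0$ we have
$(y-1)(c+z)<(1+y)z$, that is, $(y-1)c<2z$. On the other hand, (\ref{z}) gives
\begin{equation}
z<\E^{-\beta-\sigma}\left(1-\E^{-\sigma(y-1)}\right)\le\sigma\,(y-1)\,\E^{-\beta-\sigma}\;.
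\end{equation}
Hence $c<2\sigma\E^{-\beta-\sigma}$. Since $m\le\E^{-\beta-\sigma}$, this implies
$1-\E^{-\beta}<(\beta+2\sigma)\E^{-\beta-\sigma}$, or
\begin{equation}
\sinh(\beta/2)<(\sigma+\beta/2)\,\E^{-(\sigma+\beta/2)}\le1/\E\;.
\end{equation}
Therefore
\begin{equation}
\beta\le2/\E<3/4\;.
\label{beta}
\end{equation}

We now show that such a small $\beta$ is incompatible with $\beta+\sigma>1$. Inequalities
(\ref{i2}) and (\ref{i4}) give $yc<\Omega_1+z$. With $\gamma=\sigma/(1+\beta)$, inequalities
(\ref{i1}) and (\ref{i3}) give $z+\gamma(1+\Omega_1)<\E^{-\beta}-m$. In particular $\gamma<1$, and
so
\begin{equation}
\gamma\,(1+yc)<\gamma\,(1+\Omega_1)+z<\E^{-\beta}-m\;.
\end{equation}
We multiply by $(1+\beta)\E^{\beta}$ and insert $m=\E^{-\beta-h}$ and $\sigma>1-\beta$. The result
is
\begin{equation}
\Delta\equiv(1+h-\beta)\,\E^{\beta}-h-\beta h\E^{-h}-(1+\beta)\left(1-\E^{-h}\right)<0\;.
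\label{neg}
\end{equation}
However, $1+h-\beta>0$ and $\E^\beta\ge1+\beta+\beta^2/2$, so that
\begin{equation}
\Delta\ge\E^{-h}+\beta\,(h-1)\left(1-\E^{-h}\right)+\frac{\beta^2}{2}\,(h-1-\beta)\;.
\label{pos}
\end{equation}
The right hand side is positive for every $h>0$. To check this we use $\beta<0.75$ and
$\beta^2/2<0.29$, which follow from (\ref{beta}), and $1/\E>0.36$.
\begin{itemize}
\item If $h\ge2$, the first term is positive and the others are nonnegative.
\item If $1\le h<2$, the first term is at least $(2-h)/\E$, the second is nonnegative and the third
is at least $-0.29\,(2-h)$.
\item If $h=1-d$ with $0<d<1$, then $1-\E^{-h}\le1-d$ and
\begin{eqnarray}
\Delta&\ge&0.36\left(1+d+d^2/2\right)-0.75\,d\,(1-d)-0.29\,(d+0.75)\nonumber\\
&=&0.1425-0.68\,d+0.93\,d^2\;.
\end{eqnarray}
This quadratic has discriminant $0.4624-0.5301<0$, and so is positive.
\end{itemize}
This contradicts (\ref{neg}). Both cases are now excluded, and we have proved that
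\begin{equation}
p(t)\le\exp\left(\E^{-a(t)}-1\right)
\label{result}
\end{equation}
for every $r$, $W$ and $t$. This is our principal result. Together with (\ref{bloom}) and section
\ref{sec:ex}, it shows that (\ref{main}) is the exact range of $B(t)$ at given $a(t)$.

\subsection{Cases of equality}
Suppose equality holds in (\ref{result}) with $a(t)>0$. Then $(W,t)$ is a maximiser of $J$ with
$\epsilon=0$. Equations (\ref{tangent})--(\ref{compare}) remain valid, and (\ref{minimal}) and
(\ref{z}) hold with $\le$ in place of $<$.

Consider first $\sigma>0$. Section \ref{sec:large} still excludes $a(u)>1$, since the right hand
side of (\ref{pos}) is strictly positive. Hence $a(u)\le1$, and equality in (\ref{case1}) and
(\ref{log}) forces $U=V$ and $(f*K')(u)=0$. On $[0,u)$ we have $a<1$, and thus $K'\ge\rho>0$. So
$f$ vanishes almost everywhere on $(0,u)$. As $E$ is strictly decreasing there, $W$ has no mass in
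$(0,u)$.

It follows that $p$ is exponential on $[0,u]$, so $K(u)=uU$ and $w(u)=u(U-\lambda)>0$. With $U=V$,
equation (\ref{compare}) then shows that $W$ has no mass at $u$ and that all long periods equal
$y$. Finally, $\E^{-\sigma u}=V=\E^{m-1}$ identifies $t$ with the time $t^*$ of (\ref{tstar}), for
rate $\sigma$ and period $y$.

If $\sigma=0$, then $a(u)=A$ and $U=V$, so $(W,u)$ is also a case of equality. Each repetition of
this step lowers the time by $\tau_{\max}$, so we eventually reach the case just described. The
last step would require $K'(t^*)=\lambda$. But (\ref{K1}) and (\ref{tangent}), applied to
$(W,t^*)$, give $K'(t^*)\ge V-\lambda A>\lambda$. Thus $\sigma=0$ is impossible.

In summary, once resets with $\tau=0$ are disregarded, equality holds only for a deterministic
refractory period and only at the time (\ref{tstar}).

\section{Relaxation, other observables and correlations}

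\subsection{Persistence of the delta peak}
For $t'\le t$, the upper bound in (\ref{main}) gives $B(t')\le1-\E^{-a(t')}\le1-\E^{-a(t)}$.
Inserting this in the lower bound yields (\ref{DD}), so the Davidson--Dai inequality is a
corollary of (\ref{main}).

To measure the gain, note that (\ref{DD}) implies $p(t')\ge1+\ln p(t)$. Substituting this into
(\ref{last}) gives a bound in terms of $a=a(t)$, namely $1-p\ge a\,(1+\ln p)$. At $a=1$ this allows
$p$ up to about $0.567$, whereas the sharp value is about $0.531$. For large $a$ it allows $p$ to
exceed $1/\E$ by an amount of order $1/a$, whereas by (\ref{result}) the largest possible excess
is of order $\E^{-a}$.

If the refractory periods are bounded, then $a(t)=A=r\langle\tau\rangle$ as soon as $t$ exceeds
the longest of them. From then on,
\begin{equation}
\frac{1}{1+A}-\exp\left(\E^{-A}-1\right)\;\le\;B(t)-B(\infty)\;\le\;\frac{1}{1+A}-\E^{-A}\;,
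\end{equation}
and both ends are attained. For small $A$ the largest overshoot is $A^2/2+O(A^3)$, while the
largest undershoot is only $A^3/6+O(A^4)$.

The bounds also hold for every standard $p$-function, and hence for the return probability
$p_{ii}(t)$ of any standard continuous-time Markov chain. Such a function is continuous and has
the transform (\ref{plt}), where $\mu$ is a possibly infinite measure on $(0,\infty]$ for which
$a(t)=\int\mu(\D\tau)\min(\tau,t)$ is finite \cite{K64}. Restrict $\mu$ to $\tau>1/n$ and call the
resulting functions $p_n$ and $a_n$. Then $a_n\to a$ uniformly and $\tilde p_n\to\tilde p$, so the
integral of $p_n$ over any bounded interval converges to that of $p$. Hence (\ref{bloom}) and
(\ref{result}) hold for almost every $t$, and by continuity for every $t$.

\subsection{Displacement and completion time}
Let $M(v)$ be the mean squared displacement at time $v$ without resetting, assumed continuous and
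nondecreasing. With resetting, the probability of being active at $t-v$ and suffering no reset
from then until $t$ is $\E^{-rv}p(t-v)$. Therefore
\begin{equation}
\langle x^2(t)\rangle=\int_0^t\D M(v)\,\E^{-rv}\,p(t-v)\;,
\end{equation}
and (\ref{bloom}) and (\ref{result}) bound this from both sides for every $W$.

Suppose instead that a task is completed at constant rate $k$ while the process is active, as in
the Michaelis--Menten scheme with a single catalytic step. Completion acts as a reset with
$\tau=\infty$. The completion time density $F(t)$ is thus $k$ times a $p$-function for which
$a(t)$ is replaced by $kt+a(t)$, and
\begin{equation}
k\,\E^{-kt-a(t)}\le F(t)\le k\exp\left(\E^{-kt-a(t)}-1\right)\;.
\end{equation}
This limits the height of any secondary maximum of $F$ produced by the refractory periods.

\subsection{Correlated resetting and refractory periods}
The independence of $\tau$ from the preceding active period $R$ cannot be dropped. Keep the
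resetting Poissonian, fix $t_0>0$ and let $\tau=(t_0-R)_+$. A process that is first reset before
$t_0$ then wakes exactly at $t_0$. Hence
\begin{equation}
B(t)=1-\E^{-rt}\quad\mbox{for }0<t<t_0\;,\qquad B(t_0)=0\;.
\end{equation}
Computing $a(t)$ from the marginal distribution of $\tau$, we have $0<a(t)<rt$ for $t>0$. So the
upper bound in (\ref{main}) fails before $t_0$ and the lower bound fails at $t_0$. The stationary
weight is nevertheless still (\ref{Bst}) \cite{EM19}. The weight at a single finite time can
therefore reveal correlations to which the stationary weight is blind.

\section{Conclusion}
We have obtained the finite-time counterpart of the stationary weight (\ref{Bst}) for Poissonian
resetting with an arbitrary independent refractory period. (i) At given
$r\langle\min(\tau,t)\rangle$, the possible weights of the delta peak form exactly the interval
(\ref{main}). (ii) The lower end is reached only by a deterministic refractory period, and the
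bound contains the Davidson--Dai inequality as a corollary. (iii) Correlations with the preceding
active period can take the weight out of the interval on either side.

These bounds complement the late-time expansions of \cite{EM19}, which use the tail of $W$. When
$a(t)$ is large the lower bound approaches $1-1/\E$, and section \ref{sec:ex} shows that nothing
better can be said without more information about $W$. It would be interesting to find the exact
range when the variance of $\tau$ is also prescribed, and to find analogous bounds for
non-Poissonian resetting.

\end{document}
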